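\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\m}{\mathbf}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vr}{\mathbb{V}}
\newcommand{\g}{\sigma}
\newcommand{\s}{\boldsymbol{s}}
\newcommand{\lex}{\mathbin{\overrightarrow{\times}}}

\journal{-}

\begin{document}

\begin{frontmatter}

\title{A short proof of the axiomatization of small varieties of periodic
\texorpdfstring{$\ell$}{l}-pregroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Galatos and Santschi that an $n$-periodic
$\ell$-pregroup lies in the variety generated by $\m F_n(\ZZ)$ exactly when the $n$th
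powers of its invertible elements are central. The proof works with the orbits of the
group skeleton on a chain. It needs no wreath products, no description of congruences
and no generation results for $\m F_n(\ZZ)$.

The argument also shows that it suffices for the invertible elements to commute with
each other, and that $\m F_n(\ZZ)$ generates its variety as a quasivariety. The known
descriptions of the finitely subdirectly irreducibles and of the subvarieties follow
with little extra work.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s: intro}

An algebra $(L,\mt,\jn,\cdot,1,{}^\ell,{}^r)$ is a \emph{lattice-ordered pregroup}, or
\emph{$\ell$-pregroup}, when it combines a lattice with a monoid whose multiplication is
order-preserving, and the two unary operations obey the laws
\[
x^\ell x\leq 1\leq xx^\ell \quad\text{and}\quad xx^r\leq 1\leq x^rx.
\]
If the two unary operations coincide, we have an $\ell$-group. These algebras come from
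Lambek's work in linguistics \cite{La}, and they form a variety of residuated lattices
\cite{GJKO}. The standard examples are the algebras $\m F(\m\Omega)$ of maps on a chain
$\m\Omega$ with residuals and dual residuals of all orders; by \cite{GH}, they and their
subalgebras account for all distributive $\ell$-pregroups.

For a positive integer $n$, the equation $x^{\ell^n}\approx x^{r^n}$ defines the variety
$\mathsf{LP}_n$ of \emph{$n$-periodic} $\ell$-pregroups. In \cite{GJ} these are proved to be
distributive, so each of them embeds in the algebra $\m F_n(\m\Omega)$ of $n$-periodic
elements of some $\m F(\m\Omega)$. The basic example is $\m F_n(\ZZ)$, whose elements are
the order-preserving maps $f$ on $\ZZ$ with $f(x+n)=f(x)+n$. In \cite{GG2} it is shown
that the varieties $\vr(\m F_n(\ZZ))$ together generate all distributive
$\ell$-pregroups, and in \cite{GS2} that every proper variety of distributive
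$\ell$-pregroups lies in some $\mathsf{LP}_n$.

The invertible elements of an $\ell$-pregroup form an $\ell$-group, its \emph{group
skeleton}. In $\mathsf{LP}_n$ they are the values of the term
$\g(y)=y\mt y^{\ell\ell}\mt\dots\mt y^{\ell^{2(n-1)}}$. Galatos and Santschi
\cite[Theorem~6.10]{GS} proved that $\vr(\m F_n(\ZZ))$ is axiomatized relative to
$\mathsf{LP}_n$ by
\[
x\g(y)^n\approx\g(y)^nx.
\]
Their proof has four parts. They describe the convex normal subalgebras, in order to
identify the finitely subdirectly irreducibles (FSIs). They show, through a study of
idempotent and flat elements, that for $n>1$ every element of least period $n$ generates
$\m F_n(\ZZ)$. They use this to compare the local components of an FSI in the wreath
product representation of \cite{GG2}. Finally, they decompose the algebra as a
lexicographic product.

\medskip

We give a proof that keeps the last part, in an elementary form, and replaces the other
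three by two short arguments about maps on a chain. It also shows that the equation may
be replaced by $\g(x)\g(y)\approx\g(y)\g(x)$, which was used in \cite{GG2} to separate
$\vr(\m F_n(\ZZ))$ from $\mathsf{LP}_n$, and that $\m F_n(\ZZ)$ generates
$\vr(\m F_n(\ZZ))$ as a quasivariety. These two additions are not stated in \cite{GS}.
The proof rests on the following facts.
\begin{enumerate}
\item In a subalgebra of $\m F_n(\m\Omega)$, each orbit of the group skeleton is
invariant under the whole algebra. (Lemma~\ref{l: orbit})
\item If the skeleton is abelian and has a single orbit, then every element is the
product of a central invertible element and an element of a fixed convex subalgebra
that embeds in $\m F_n(\ZZ)$. (Theorem~\ref{t: CK})
\item In that case, every quasi-equation of $\m F_n(\ZZ)$ holds in the algebra.
(Lemmas~\ref{l: split} and~\ref{l: transfer})
\end{enumerate}
The equation of Galatos and Santschi makes the skeleton abelian. The first fact then
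reduces the theorem to the case of a single orbit, which the other two settle. The main
saving is in the second fact, where a join of $n$ elements (Lemma~\ref{l: avoid}) does
the work of the generation theorem and of the comparison of local components.

Besides the basic arithmetic of $\ell$-pregroups, the proof quotes three results: the
embedding into $\m F_n(\m\Omega)$ for an arbitrary chain, the freeness of finitely
generated torsion-free abelian groups, and Gordan's theorem on linear inequalities. No
result of \cite{GS} is assumed.

In Sections~\ref{s: orbits}, \ref{s: transitive} and~\ref{s: lex} we prove the three
facts, in this order. In Section~\ref{s: axiomatization} we deduce the axiomatization,
and then recover the descriptions of the FSIs and of the subvarieties given in \cite{GS}.

\section{The group skeleton and its orbits}\label{s: orbits}

In this section we fix notation, show that the axiom makes the skeleton abelian, and
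decompose an $n$-periodic $\ell$-pregroup along the orbits of its skeleton. The positive
integer $n$ is fixed throughout.

\subsection{The group skeleton}

In every $\ell$-pregroup $\m L$ the operations ${}^\ell$ and ${}^r$ are mutually inverse,
and they reverse both the order and products; see \cite{GJ,GJKO}. Hence
$a\mapsto a^{\ell\ell}$ is an automorphism. We write $a^{[i]}$ for its $i$th iterate, so
that $n$-periodicity reads $a^{[n]}=a$. Its fixed points are the invertible elements,
which form the skeleton $\m L_g$. If $\m L$ is $n$-periodic, the automorphism permutes
the terms of the meet
\[
\g(a)=a\mt a^{[1]}\mt\dots\mt a^{[n-1]},
\]
so $\g(a)\in L_g$. Moreover $\g(a)\leq a$, with equality for $a\in L_g$. Thus
$L_g=\g[L]$, and surjective homomorphisms in $\mathsf{LP}_n$ map skeletons onto skeletons.

In $\m F(\m\Omega)$ the product is composition, the lattice operations are pointwise,
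and the unary operations are determined by
\begin{equation}\label{eq: res}
a^\ell(y)\leq x\iff y\leq a(x),\qquad\quad a(x)\leq y\iff x\leq a^r(y).
\end{equation}
All its elements preserve the order, so the invertible ones are automorphisms of the
chain.

\begin{proposition}[\cite{GJ,GH}]\label{p: rep}
Every $n$-periodic $\ell$-pregroup embeds in $\m F_n(\m\Omega)$ for some chain $\m\Omega$.
\end{proposition}

We write $x+1$ and $x-1$ for the upper and lower cover of a point $x$, when they exist,
and define $x\pm i$ by iteration. A chain is \emph{discrete} if all points have both
covers; it is then partitioned into convex \emph{blocks} $x+\ZZ$. Part (2) of the next
lemma is \cite[Lemma~2.3]{GG2}.

\begin{lemma}\label{l: shift}
Let $\m\Omega$ be a chain and $a\in\mathrm F(\m\Omega)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $x<y$, then $a(x)<a^{[1]}(y)$.
\item If $\m\Omega$ is discrete, then $a^{[i]}(x)=a(x-i)+i$ for all $x\in\Omega$ and
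$i\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a^{\ell\ell}(y)\leq a(x)$, then $y\leq a^\ell a(x)\leq x$, by \eqref{eq: res}.

(2) For every $w\in\Omega$, two applications of \eqref{eq: res} give
\[
a^{\ell\ell}(x)\leq w\iff x-1<a^\ell(w)\iff a(x-1)<w.
\]
So $a^{[1]}(x)=a(x-1)+1$, and we iterate.
\end{proof}

On a discrete chain, therefore, a map $a\in\mathrm F(\m\Omega)$ is $n$-periodic iff
$a(x+n)=a(x)+n$ for all $x$, and such a map sends each block into a block. The skeleton
of $\m F_n(\ZZ)$ consists of the powers of $\s\colon x\mapsto x+1$, and $\s^n$ is central
in $\m F_n(\ZZ)$.

The following is a known fact about $\ell$-groups \cite[Lemma~1.4]{DHP}; we include a
proof for completeness. By an \emph{orbit} of $\m L\leq\m F_n(\m\Omega)$ we always mean
an orbit of the group $\m L_g$ on $\Omega$.

\begin{lemma}\label{l: abelian}
If $\m L\leq\m F_n(\m\Omega)$ and $g^n$ is central for every $g\in L_g$, then $\m L_g$ is
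abelian.
\end{lemma}

\begin{proof}
For $f\in L_g$ we have $x<f(x)$ iff $x<f^n(x)$. As $f^n$ is central, this holds at all
points of an orbit or at none. Taking $f=g^{-1}h$, we see that if $g,h\in L_g$ and
$g(x)<h(x)$, then the same inequality holds on the whole orbit of $x$, whence
$g^n(x)<h^n(x)$. So $g^n=h^n$ implies $g=h$. Since $(hgh^{-1})^n=hg^nh^{-1}=g^n$, we get
$hgh^{-1}=g$.
\end{proof}

\subsection{Orbits}

We now show that the skeleton can move a point wherever the whole algebra can. The
element $t$ in the proof is a variant of the term $x^{\ell\ell\ell}x\jn 1$, which is
applied in \cite{GS} to positive idempotents of $\m F(\ZZ)$.

\begin{lemma}\label{l: orbit}
Let $X$ be an orbit of $\m L\leq\m F_n(\m\Omega)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $a(y)\neq\g(a)(y)$ for some $a\in L$ and $y\in X$, then every point of $X$ has
both covers in $\m\Omega$, and they belong to $X$.
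\item Every $a\in L$ maps $X$ into $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the invertible element
$t=\g(a^ra^{[1]})=\bigwedge_{i=0}^{n-1}(a^{[i]})^ra^{[i+1]}$. By \eqref{eq: res}, for all
$x,w\in\Omega$,
\[
x\leq t(w)\iff a^{[i]}(x)\leq a^{[i+1]}(w)\ \text{ for all } 0\leq i<n.
\]
So Lemma~\ref{l: shift}(1) yields
\begin{equation}\label{eq: t}
x<w\implies x\leq t(w).
\end{equation}
On the other hand, $\g(a)(y)<a(y)$ means that the sequence
$a(y),a^{[1]}(y),\dots,a^{[n-1]}(y)$ strictly decreases at some step, so $t(y)<y$. Hence
$t(y)$ is a lower cover of $y$. For every $g\in L_g$, the points $gt(y)$ and $gt^{-1}(y)$
of $X$ are then the lower and upper cover of $g(y)$.

(2) Let $x\in X$ and $g=\g(a)$. If $a(x)=g(x)$, we are done. Otherwise (1) applies, and
for $0\leq i<n$ repeated use of Lemma~\ref{l: shift}(1) gives
$a(x)\leq a^{[i]}(x+i)\leq a^{[i]}(x+n)$. Therefore
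\[
g(x)\leq a(x)\leq g(x+n)=g(x)+n.
\]
By (1), all points from $g(x)$ to $g(x)+n$ lie in $X$.
\end{proof}

We call $\m L\leq\m F_n(\m\Omega)$ \emph{transitive} if it has a single orbit. For
$\ell$-groups, the first part of the next corollary goes back to Holland \cite{Ho}.

\begin{corollary}\label{c: subdirect}
Every $n$-periodic $\ell$-pregroup is a subdirect product of transitive ones. If
$\m L\leq\m F_n(\m\Omega)$ is transitive and is not an $\ell$-group, then $\m\Omega$ is
discrete.
\end{corollary}

\begin{proof}
By Proposition~\ref{p: rep}, we may start from $\m L\leq\m F_n(\m\Omega)$. Restriction to
an invariant subchain $\m X$ preserves composition, pointwise meets and joins, and the
equivalences \eqref{eq: res}, so it is a homomorphism $\m L\to\m F_n(\m X)$. By
Lemma~\ref{l: orbit}(2) we may take $X$ to be any orbit. The image is then transitive,
and these homomorphisms separate the elements of $L$ because the orbits cover $\Omega$.
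The second statement is Lemma~\ref{l: orbit}(1).
\end{proof}

\section{Transitive algebras with abelian group skeleton}\label{s: transitive}

In this section $\m L\leq\m F_n(\m\Omega)$ is transitive and $\m L_g$ is abelian. We show
that the group $C$ of invertible elements that are central in $\m L$ is large enough to
reduce $\m L$ to its action on one block.

If $g,h\in L_g$ and $g(x)\leq h(x)$, then $g(f(x))=fg(x)\leq fh(x)=h(f(x))$ for all
$f\in L_g$. So, by transitivity,
\begin{equation}\label{eq: onepoint}
g(x)\leq h(x)\text{ for some }x\in\Omega\implies g\leq h\qquad(g,h\in L_g).
\end{equation}
In particular, $\m L_g$ is totally ordered. For $x\in\Omega$ we put
\[
P_x=\{a\in L: a(x)\leq x\}.
\]
An inclusion between two of these sets produces a central element.

\begin{lemma}\label{l: central}
If $c\in L_g$ and $P_{c(x)}\subseteq P_x$ for some $x\in\Omega$, then $c\in C$.
\end{lemma}

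\begin{proof}
Let $y=c(x)$ and $a\in L$, and choose $g\in L_g$ with $g(y)=a(y)$. Both $g^{-1}a$ and
$a^\ell g$ lie in $P_y$, hence in $P_x$. This says that $a(x)\leq g(x)$ and, by
\eqref{eq: res}, that $g(x)\leq a(x)$. Thus
\[
ac(x)=gc(x)=cg(x)=ca(x)\quad\text{for every } a\in L.
\]
Replacing $a$ by $ah$, where $h\in L_g$, we obtain $ac(h(x))=ahc(x)=ca(h(x))$. Every
point is of the form $h(x)$, so $ac=ca$.
\end{proof}

Such inclusions are supplied by a lattice version of the familiar prime avoidance
argument.

\begin{lemma}\label{l: avoid}
If $\m\Omega$ is discrete and $x,y\in\Omega$, then $P_y\subseteq P_{x-i}$ for some
$0\leq i<n$.
\end{lemma}

\begin{proof}
Otherwise, pick $a_i\in P_y\setminus P_{x-i}$ for each $i$ and let
$a=a_0\jn\dots\jn a_{n-1}$. Then $\g(a)(y)\leq a(y)\leq y$, so $\g(a)\leq 1$ by
\eqref{eq: onepoint}. But Lemma~\ref{l: shift}(2) gives $a^{[i]}(x)=a(x-i)+i>x$ for all
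$0\leq i<n$, so $\g(a)(x)>x$, a contradiction.
\end{proof}

\begin{theorem}\label{t: CK}
If $\m L\leq\m F_n(\m\Omega)$ is transitive and $\m L_g$ is abelian, then $L=CK$ for some
convex subalgebra $\m K$ of $\m L$ that embeds in $\m F_n(\ZZ)$.
\end{theorem}

\begin{proof}
If $\m L$ is an $\ell$-group, take $K=\{1\}$. Otherwise $\m\Omega$ is discrete, by
Corollary~\ref{c: subdirect}; fix a block $B$. For each $y\in\Omega$,
Lemma~\ref{l: avoid} gives $x\in B$ with $P_y\subseteq P_x$. By transitivity $y=c(x)$ for
some $c\in L_g$, and $c\in C$ by Lemma~\ref{l: central}. So the blocks $c[B]$, for
$c\in C$, cover $\Omega$.

Let $K=\{a\in L: a[B]\subseteq B\}$. This set contains $1$, is convex, and is closed under
products, meets and joins. If $a\in K$ and $x\in B$, then periodicity provides $u,v\in B$
with $a(u)<x<a(v)$, and by \eqref{eq: res} both $a^\ell(x)$ and $a^r(x)$ lie between $u$
and $v$. So $\m K$ is a subalgebra. Restriction to $B\cong\ZZ$ is a homomorphism
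$\m K\to\m F_n(\ZZ)$. It is injective, because $a(c(x))=c(a(x))$ for $c\in C$ and
$x\in B$. Finally, any $a\in L$ maps $B$ into some block $c[B]$ with $c\in C$, and then
$c^{-1}a\in K$.
\end{proof}

\section{Lexicographic products}\label{s: lex}

In this section we pass from the factorization $L=CK$ to $\m F_n(\ZZ)$. The route through
lexicographic products, including the splitting of a finitely generated abelian group, is
that of \cite{GS}, where results of \cite{Han} on $\ell$-groups are extended by means of
ultrapowers. We use instead the standard finite approximation of an ordered abelian group
by $\ZZ$, familiar from the theory of free abelian $\ell$-groups \cite{We}.

For a totally ordered abelian group $\m H$ and an $\ell$-pregroup $\m K$, the algebra
$\m H\lex\m K$ has universe $H\times K$ and coordinatewise operations $\cdot$, $1$,
${}^\ell$, ${}^r$. Its lattice order is given by $(h,a)\leq(h',b)$ iff $h<h'$, or $h=h'$
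and $a\leq b$.

\begin{lemma}\label{l: split}
Let $\m L$ and $\m K$ be as in Theorem~\ref{t: CK}. Every finite subset of $L$ lies in a
subalgebra isomorphic to $\m H\lex\m K$, for some finitely generated totally ordered
abelian group $\m H$.
\end{lemma}

\begin{proof}
The finite subset lies in $AK$ for some finitely generated subgroup $A$ of $C$; recall
that $C$ is totally ordered. If $c\in A$ and $c^m\in K$ with $m\geq1$, then $c\in K$,
since $c$ lies between $1$ and $c^m$. So $A/(A\cap K)$ is torsion-free, hence free
abelian, and $A\cap K$ has a direct complement $H$ in $A$. Then $AK=HK$ and
$H\cap K=\{1\}$.

As $H$ is central, the map $(h,a)\mapsto ha$ preserves $\cdot$, $1$, ${}^\ell$ and
${}^r$. For fixed $h$ it is a lattice embedding of $\m K$. So it is an embedding of
$\m H\lex\m K$, provided that $ha<h'b$ whenever $h<h'$ in $H$ and $a,b\in K$.

Put $u=hh'^{-1}$; then $u<1$ and $u\notin K$. For $d\in K$, convexity rules out
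$\g(d)\leq u$, so $u<\g(d)\leq d$, because $\m L_g$ is totally ordered. Taking
$d=ba^\ell$ gives $ua\leq ba^\ell a\leq b$. If $ua=b$, then $ba^r=uaa^r\leq u$, which is
excluded by taking $d=ba^r$. Hence $ua<b$, that is, $ha<h'b$.
\end{proof}

We use Gordan's theorem \cite[Section~7.8]{Sch} in its integer form: if no non-empty sum
of the vectors $v_1,\dots,v_m\in\ZZ^d$ is zero (repetitions allowed), then some group
homomorphism $\ZZ^d\to\ZZ$ is strictly positive on all of them.

\begin{lemma}\label{l: transfer}
If $\m H$ is a finitely generated totally ordered abelian group, then
$\m H\lex\m F_n(\ZZ)$ satisfies every quasi-equation that holds in $\m F_n(\ZZ)$.
\end{lemma}

\begin{proof}
Suppose that a quasi-equation fails under some assignment, and let $S$ be the finite set
of values of its subterms. As a group, $\m H$ is isomorphic to some $\ZZ^d$, and a
non-empty product of strictly positive elements is never $1$. So Gordan's theorem gives a
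group homomorphism $\varphi\colon H\to\ZZ$ with $\varphi(h)<\varphi(h')$ whenever $h<h'$
are first coordinates of elements of $S$. For a positive integer $N$, define
\[
\psi\colon H\times\mathrm F_n(\ZZ)\to\mathrm F_n(\ZZ),\qquad
\psi(h,a)=\s^{nN\varphi(h)}a.
\]
Since $\s^n$ is central, $\psi$ preserves $\cdot$, $1$, ${}^\ell$ and ${}^r$, and for fixed
$h$ it is a lattice embedding. For $a,b\in\mathrm F_n(\ZZ)$ the difference $a(x)-b(x)$ is
periodic in $x$, hence bounded. So we can choose $N$ large enough that
$\psi(h,a)<\psi(h',b)$ for all $(h,a),(h',b)\in S$ with $h<h'$. Then $\psi$ is injective
on $S$ and preserves meets and joins of pairs from $S$. Composing the assignment with
$\psi$, we obtain a failure in $\m F_n(\ZZ)$.
\end{proof}

\section{Axiomatization of \texorpdfstring{$\vr(\m F_n(\ZZ))$}{V(Fn(Z))}}
\label{s: axiomatization}

In this section we combine the previous results into the main theorem. We then apply the
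same lemmas to the structure of the variety.

\subsection{The axiomatization}

\begin{theorem}\label{t: main}
For every $n\geq1$ and every $n$-periodic $\ell$-pregroup $\m L$, the following are
equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\m L\in\vr(\m F_n(\ZZ))$.
\item $\m L$ satisfies $x\g(y)^n\approx\g(y)^nx$.
\item $\m L$ satisfies $\g(x)\g(y)\approx\g(y)\g(x)$, that is, $\m L_g$ is abelian.
\item $\m L$ satisfies every quasi-equation that holds in $\m F_n(\ZZ)$.
\end{enumerate}
In particular, each of the equations in \textup{(b)} and \textup{(c)} axiomatizes
$\vr(\m F_n(\ZZ))$ relative to $\mathsf{LP}_n$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) In $\m F_n(\ZZ)$ every value of $\g(y)^n$ is a power of the central
element $\s^n$.

(b)$\Rightarrow$(c) Apply Proposition~\ref{p: rep} and Lemma~\ref{l: abelian}.

(c)$\Rightarrow$(d) Condition (c) passes to homomorphic images and condition (d) to
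subdirect products, so by Corollary~\ref{c: subdirect} we may assume that $\m L$ is
transitive. By Theorem~\ref{t: CK} and Lemma~\ref{l: split}, every finitely generated
subalgebra of $\m L$ embeds in some $\m H\lex\m F_n(\ZZ)$ with $\m H$ finitely generated.
Lemma~\ref{l: transfer} now gives (d).

(d)$\Rightarrow$(a) Equations are quasi-equations.
\end{proof}

\subsection{Subdirectly irreducibles and subvarieties}

The remaining statements are due to Galatos and Santschi \cite[Sections~3 and~6]{GS}; we
give new proofs. The first contains their generation theorem, which we did not need above.

\begin{proposition}\label{p: subalgebras}
Every subalgebra $\m K$ of $\m F_n(\ZZ)$ that is not an $\ell$-group equals $\m F_k(\ZZ)$
for some divisor $k>1$ of $n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l: orbit}(1), $\m K$ is transitive, so $\s\in K$ and
Section~\ref{s: transitive} applies to $\m K$. The integers $j$ for which $\s^j$ is
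central in $\m K$ form a subgroup $k\ZZ$ with $0<k\mid n$. Then $\m K\leq\m F_k(\ZZ)$, and
so $k>1$.

Only finitely many $a\in P_0$ satisfy $1\leq a$, since such a map sends $\{0,\dots,n\}$
into itself. Their join $e$ is the greatest element of $P_0$, because $a\in P_0$ implies
$a\jn1\in P_0$. As $e\leq e^2\in P_0$, we have $e^2=e$. If $x$ is in the image of $e$, then
$a(x)\leq e(x)=x$ for all $a\in P_0$, so $P_0\subseteq P_x$. Lemma~\ref{l: central}, with
$c=\s^{-x}$, then gives $k\mid x$. Since $e(0)=0$, the map $e$ also fixes $k\ZZ$
pointwise. Therefore $e$ rounds each integer up to a multiple of $k$:
$e(x)=k\lceil x/k\rceil$.

For $f\in\mathrm F_k(\ZZ)$ we now have $f(i)+e(x-i)=f(i+e(x-i))\geq f(x)$, with equality
when $x\equiv i\pmod k$. Hence $f=\bigwedge_{i=0}^{k-1}\s^{f(i)}e\s^{-i}\in K$.
\end{proof}

Recall that an algebra is FSI if it is non-trivial and any two non-trivial congruences on
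it have a non-trivial intersection.

\begin{corollary}\label{c: FSI}
The FSIs of $\vr(\m F_n(\ZZ))$ are the non-trivial members of $\mathsf{LP}_n$ whose
skeleton is abelian and totally ordered. Up to isomorphism, the finitely generated ones
that are not $\ell$-groups are the algebras $\m H\lex\m F_k(\ZZ)$, where $1<k\mid n$ and
$\m H$ is a finitely generated totally ordered abelian group.
\end{corollary}

\begin{proof}
By Theorem~\ref{t: main} and Proposition~\ref{p: rep}, it suffices to consider a
non-trivial $\m L\leq\m F_n(\m\Omega)$ with abelian skeleton. If $g\in L_g$ is incomparable
with $1$, then $\{x: g(x)\geq x\}$ and $\{x: g(x)\leq x\}$ are unions of orbits that cover
$\Omega$. The restrictions to these sets identify $1$ with $g\mt1$ and with $g\jn1$,
respectively. Their kernels are thus non-trivial and intersect trivially, so $\m L$ is not
FSI.

Now let $\m L_g$ be totally ordered. Every non-trivial congruence relates $1$ to an
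invertible $g<1$: if it relates $a$ and $b$ with $a\not\leq b$, take $g=\g(a^rb)\mt1$.
Congruence classes are convex, so two non-trivial congruences both relate $1$ to the
larger of two such elements. Thus $\m L$ is FSI.

Suppose further that $\m L$ is finitely generated and is not an $\ell$-group, and take $y$
and $t$ as in the proof of Lemma~\ref{l: orbit}(1). For invertible $g<1$, choose $w$ with
$g(w)<w$. Then $g^2(w)<g(w)\leq t(w)$ by \eqref{eq: t}, so $g^2\leq t$ by the total order,
and $g^2(y)\leq t(y)<y$. Hence restriction to the orbit of $y$ identifies no such $g$ with
$1$, and is therefore injective. So we may assume that $\m L$ is transitive, and
Theorem~\ref{t: CK}, Lemma~\ref{l: split} and Proposition~\ref{p: subalgebras} give
$\m L\cong\m H\lex\m F_k(\ZZ)$.

Conversely, such a product is in the variety by Lemma~\ref{l: transfer}, and its skeleton
$\m H\lex\m F_1(\ZZ)$ is totally ordered. It is finitely generated, since $\s$ and the
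rounding map $e$ generate $\m F_k(\ZZ)$.
\end{proof}

\begin{corollary}\label{c: subvarieties}
The map $D\mapsto\bigvee_{k\in D}\vr(\m F_k(\ZZ))$ is an isomorphism from the lattice of
downsets of divisors of $n$ onto the subvariety lattice of $\vr(\m F_n(\ZZ))$.
\end{corollary}

\begin{proof}
A subvariety is generated by its finitely generated subdirectly irreducible members. By
Corollary~\ref{c: FSI}, each of these is a non-trivial abelian $\ell$-group (put $k=1$) or
is of the form $\m H\lex\m F_k(\ZZ)$. It contains a copy of $\m F_k(\ZZ)$, and it lies in
$\vr(\m F_k(\ZZ))$ by Theorem~\ref{t: main}. As $\m F_j(\ZZ)\leq\m F_k(\ZZ)$ for $j\mid k$,
the map is onto. It clearly preserves inclusion.

To see that it reflects inclusion, let $\m F_j(\ZZ)$ belong to the image of $D$. This
algebra is simple \cite{GG2}. By J\'onsson's lemma \cite{Jo}, a subdirectly irreducible
member of a finite join of varieties of lattice-based algebras belongs to one of them. So
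$\m F_j(\ZZ)$ is $k$-periodic for some $k\in D$. The map $x\mapsto j\lceil x/j\rceil$ is
$k$-periodic only if $j\mid k$, so $j\in D$.
\end{proof}

Any finite join of varieties $\vr(\m F_k(\ZZ))$ lies below a single $\vr(\m F_n(\ZZ))$.
Hence these joins form an ideal of the lattice of $\ell$-pregroup varieties, isomorphic
to the lattice of finite downsets of the positive integers under divisibility. In
\cite{GS} their axiomatizations are deduced from the equivalence of (a) and (b) in
Theorem~\ref{t: main} by a general result of \cite{Ga}; that deduction applies unchanged.

\begin{thebibliography}{00}

\bibitem{DHP}
M. R. Darnel, W. C. Holland, and H. Pajoohesh. Generalized commutativity of
lattice-ordered groups II. Algebra Universalis 75 (2016), 51--59.

\bibitem{Ga}
N. Galatos. Equational bases for joins of residuated-lattice varieties. Studia Logica 76
(2004), 227--240.

\bibitem{GG2}
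N. Galatos and I. Gallardo. Generation and decidability for periodic $\ell$-pregroups.
Journal of Algebra 669 (2025), 301--340.

\bibitem{GH}
N. Galatos and R. Hor\v{c}\'{\i}k. Cayley's and Holland's theorems for idempotent
semirings and their applications to residuated lattices. Semigroup Forum 87 (2013),
569--589.

\bibitem{GJ}
N. Galatos and P. Jipsen. Periodic lattice-ordered pregroups are distributive. Algebra
Universalis 68 (2012), 145--150.

\bibitem{GJKO}
N. Galatos, P. Jipsen, T. Kowalski, and H. Ono. Residuated lattices: an algebraic glimpse
at substructural logics. Elsevier, Amsterdam, 2007.

\bibitem{GS}
N. Galatos and S. Santschi. Axiomatizing small varieties of periodic $\ell$-pregroups.
arXiv:2503.18660, 2025.

\bibitem{GS2}
N. Galatos and S. Santschi. Proper varieties of distributive $\ell$-pregroups are
periodic. arXiv:2610.16775, 2026.

\bibitem{Han}
M. E. Hansen. The lex property of varieties of lattice ordered groups. Algebra
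Universalis 28 (1991), 535--548.

\bibitem{Ho}
W. C. Holland. The lattice-ordered group of automorphisms of an ordered set. Michigan
Mathematical Journal 10 (1963), 399--408.

\bibitem{Jo}
B. J\'onsson. Algebras whose congruence lattices are distributive. Mathematica
Scandinavica 21 (1967), 110--121.

\bibitem{La}
J. Lambek. Pregroup grammars and Chomsky's earliest examples. Journal of Logic, Language
and Information 17 (2008), 141--160.

\bibitem{Sch}
A. Schrijver. Theory of linear and integer programming. Wiley, Chichester, 1986.

\bibitem{We}
E. C. Weinberg. Free lattice-ordered abelian groups. Mathematische Annalen 151 (1963),
187--199.

\end{thebibliography}

\end{document}
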